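\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mk}{\mathbf{k}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Chains}[1]{\mathbf{C}_*(#1)}
\newcommand{\KOrb}{\mathbf{KOrb}}
\newcommand{\Cur}{\mathcal{D}'_*}
\newcommand{\Forms}{\mathcal{E}^*}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

\begin{document}

\title{Moduli spaces and explicit descent of formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
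Let $\Mbar$ be the modular operad of moduli stacks of stable curves. Guill\'en Santos,
Navarro, Pascual and Roig showed that its rational singular chains form a formal modular
operad, and that the same holds for every modular operad of smooth projective
Deligne--Mumford stacks. We give a short proof of their theorem. Formality over $\RR$ comes
from Hodge theory, as usual. The passage to $\QQ$, which has been the long part of the
argument, is done by writing down a rational model, defined by one linear equation in a
square-zero extension. No minimal models, algebraic groups, homotopy transfer or
obstruction theory are used.
\end{abstract}

\maketitle

\section{Introduction}

Gluing stable curves at their marked points makes the moduli stacks $\Mbar_{g,l}$,
$2g-2+l>0$, into a modular operad $\Mbar$ (\cite{GeK}). Two modular operads of complexes are
attached to it: the homology $H_*(\Mbar;\QQ)$, whose algebras are the cohomological field
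theories, and the singular chains $C_*(\Mbar;\QQ)$. The main theorem of \cite{GNPR} says that
they are weakly equivalent, that is, that $C_*(\Mbar;\QQ)$ is formal. It holds for any
modular operad of smooth projective Deligne--Mumford stacks.

Over $\RR$ this follows quickly from the argument of Deligne--Griffiths--Morgan--Sullivan
(\cite{DGMS}), applied to currents. The difficulty is the descent to $\QQ$. In \cite{GNPR} it
is obtained, after Sullivan (\cite{Su}), from a theory of minimal models of modular operads
and the Galois cohomology of their automorphism groups. Other methods have appeared since.
Cirici and Horel (\cite{CH}) prove that the rational chain functor is formal on varieties
with pure cohomology, by means of mixed Hodge complexes, the rigidification of monoidal
$\infty$-functors and unipotent group schemes. Emprin (\cite{E1}, \cite{E2}) proves general
descent theorems by transferring the structure to homology and studying an obstruction
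class in its deformation complex. For $A_\infty$-algebras, Milivojevi\'c, Stelzig and Zoller
(\cite{MSZ}, remark 3.7) use a linear retraction of the field extension to remove the higher
operations one arity at a time.

In this paper we replace these arguments with a formula. Suppose that $P$ is a dg operad
over $\QQ$ and that $f:P\otimes\RR\to HP\otimes\RR$ is a morphism inducing the identity in
homology. Write $\RR=\QQ\oplus W$ as a rational vector space, and consider, for each integer
$n$, the pairs $(x,y)\in P_i\oplus(P_i\otimes W)$ such that
$$
(i-n)f(x)+f(y)=0 .
$$
They form a complex whose homology in degrees $\ge n$ is just $H_nP$. If pairs are multiplied
by the rule $(x,y)(x',y')=(xx',xy'+yx')$, the indices $n$ add. After truncation, the sum of
these complexes is therefore an operad, which maps by weak equivalences to both $P$ and
$HP$.

Several ideas in this construction are borrowed. Splitting $\QQ\subset\RR$ linearly is the
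starting point of the descent in \cite{MSZ}. The factor $i-n$ comes from the degree
derivation, the infinitesimal form of Sullivan's grading automorphisms, whose bearing on
formality is known from the work of Kaledin and Manetti (\cite{Ka}, \cite{Ma}). The
truncation is the one by which weights imply formality (\cite{D}; \cite{GNPR}, th.~5.2.1).
The new point, as far as we know, is that the equation above produces the weight components
directly, so that nothing has to be lifted to a free model or corrected by induction.

The plan is the following. Section 2 fixes the language and recalls the homotopy fibre
product. Section 3 proves formality over $\RR$. The method there is that of \cite{DGMS} and
\cite{GNPR}, and we include the details for orbifolds so that no result of \cite{GNPR} has to
be assumed; the one deep input is the Hodge decomposition. Section 4, which is independent
of section 3, contains the construction above and the descent theorem. In section 5 we
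deduce the formality of $C_*(\Mbar;\QQ)$. Numbered references to \cite{GNPR} are to the
arXiv version of February 2004.

\section{Formal operads and functors}

Throughout, $\mk$ is a field of characteristic zero and $\Chains{\mk}$ is the category of
$\mathbb Z$-graded complexes of $\mk$-vector spaces, with differential of degree $-1$.
Homology is regarded as a complex with zero differential.

\subsection{Formality}

\subsubsection{}\label{structures}
Symmetric monoidal functors are understood in the lax sense: the K\"unneth morphism
$FX\otimes FY\to F(X\otimes Y)$ need not be invertible. We use the term \emph{dg structure}
for an object of one of four kinds: a symmetric monoidal functor
$\mathcal C\to\Chains{\mk}$ on a fixed category $\mathcal C$, or an operad, a cyclic operad or
a modular operad in $\Chains{\mk}$ (see \cite{GeK}). In each case we have a family of
complexes $P=(P(a))_a$ with chain maps of three sorts, subject to multilinear identities:
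\begin{itemize}
\item \emph{linear operations} $P(a)\to P(b)$ (images of morphisms of $\mathcal C$,
permutations, contractions);
\item \emph{products} $P(a)\otimes P(b)\to P(c)$ (K\"unneth morphisms, compositions
$\circ_i$);
\item possibly a \emph{unit} $\mk\to P(a)$.
\end{itemize}
Morphisms are the families of chain maps which preserve these data. We omit the index $a$,
write $P_i$ for the part of degree $i$, and write $xx'$ for any one of the products.

The following are again dg structures of the same kind: the homology $HP$; a direct product
$P\times P'$; the tensor product $P\otimes A$ with a commutative dg $\mk$-algebra $A$; and
any family of subcomplexes of $P$ which contains the unit and is stable under linear
operations and products. A dg structure over an extension of $\mk$ is also one over $\mk$.
These are the only properties we need.

\begin{definition}
A morphism of dg structures is a \emph{weak equivalence} if it induces an isomorphism in
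homology. A dg structure $P$ is \emph{formal} if a finite chain of weak equivalences, in
either direction, joins $P$ to $HP$.
\end{definition}

\subsubsection{}\label{transfer}
A symmetric monoidal functor $F$, applied to each component, takes a modular operad $X$ of
$\mathcal C$ to a dg modular operad $F(X)$, and a weak equivalence $F\to F'$ gives a weak
equivalence $F(X)\to F'(X)$. So $F(X)$ is formal whenever $F$ is. The same applies to operads
and cyclic operads.

\subsection{Singular chains}\label{chains}
We denote by $C_*(-;\mk)$ the functor of normalized singular chains on topological spaces.
It is symmetric monoidal for the shuffle product $\times$.

The arXiv version of \cite{GNPR} uses instead cubic chains modulo degenerate cubes, with the
product $\mathrm{Alt}(c\times c')$, where $\mathrm{Alt}$ is the signed average over the
permutations of the coordinates. This makes no difference. If $\iota$ is the fundamental
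$1$-simplex of $[0,1]$, the triangulation map
$\theta(c)=c_*(\iota\times\dots\times\iota)$ is the classical natural weak equivalence from
cubic to simplicial chains (see \cite{EM}). Since the shuffle product is associative and
graded commutative, we have $\theta(c\times c')=\theta(c)\times\theta(c')$ and
$\theta\circ\mathrm{Alt}=\theta$. Hence $\theta$ preserves the products, and the formality
results below hold for cubic chains as well.

\subsection{Homotopy fibre products}
The following standard construction lets us pass a weak equivalence which points the wrong
way.

\begin{lemma}\label{fibre}
Let $u:P\to D$ be a morphism and $v:Z\to D$ a weak equivalence of dg structures. There exist
a weak equivalence $p:Q\to P$ and a morphism $q:Q\to Z$ such that $Hv\circ Hq=Hu\circ Hp$.
\end{lemma}

\begin{proof}
Let $\mk[t,dt]$ be the algebra of polynomial forms on the line, with $dt$ in degree $-1$.
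The evaluations $D\otimes\mk[t,dt]\to D$ at $0$ and at $1$ are surjective and induce the same
isomorphism in homology. Put
$$
Q=\{(x,\gamma,z)\in P\times(D\otimes\mk[t,dt])\times Z\ ;\ \gamma(0)=u(x),\ \gamma(1)=v(z)\},
$$
and let $p$, $q$ be the projections. Then $Hv\circ Hq=Hu\circ Hp$. The map $p$ is onto, since
$x$ is the image of $(x,(1-t)u(x),0)$. Let $N$ be the acyclic complex of all $\gamma$ with
$\gamma(0)=0$. The kernel of $p$ is the kernel of
$$
N\oplus Z\lra D,\qquad(\gamma,z)\mapsto\gamma(1)-v(z),
$$
which is a surjective weak equivalence of complexes. So $\ker p$ is acyclic.
\end{proof}

\section{Hodge theory gives formality over $\RR$}

\subsection{K\"ahler orbifolds}
By a \emph{compact complex orbifold} we mean a smooth separated complex analytic
Deligne--Mumford stack $X$ whose coarse space $|X|$ is compact. Each point has arbitrarily
small charts $[B/\Gamma]$, where $B$ is the unit ball of some $\mathbb C^m$ and $\Gamma$ is a
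finite group acting by unitary maps. Morphisms lift locally to holomorphic maps between
charts. A differential form or a metric on $X$ is a compatible family of invariant ones on
the charts. The actions need not be faithful, but forms and metrics are those of the
$V$-manifold obtained by dividing each $\Gamma$ by the kernel of its action.

Let $\KOrb$ be the category of compact complex orbifolds which admit a K\"ahler metric, with
isomorphism classes of holomorphic morphisms as arrows. It is symmetric monoidal under the
product, and $|X\times Y|=|X|\times|Y|$. As in \cite{GNPR}, the chains of $X$ are those of
the space $|X|$.

A smooth separated Deligne--Mumford stack over $\mathbb C$ is called \emph{projective} if its
coarse space is projective. The next fact is well known (cf.~\cite{Wu}).

\begin{lemma}\label{kahler}
Every smooth projective Deligne--Mumford stack $X$ defines an object of $\KOrb$.
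\end{lemma}

\begin{proof}
Embed $|X|$ in $\mathbb P^N$ and let $\omega\ge0$ be the pull-back to $X$ of the
Fubini--Study form. Choose finitely many charts $[B_a/\Gamma_a]$ and smooth real functions
$\chi_a$ on $\mathbb P^N$ whose restrictions to $|X|$ have compact support in $B_a/\Gamma_a$
and no common zero. If $z$ is the coordinate of $B_a$, then $\psi_a=\chi_a^2|z|^2$ extends by
zero to a smooth function on $X$. As $\chi_a$ comes from $\mathbb P^N$, the Levi form of
$\psi_a$ on a tangent vector $v$ of $B_a$ is at least
$$
\chi_a^2|v|^2-c\,|\chi_a|\,|v|\,|v|_\omega-c\,|v|_\omega^2\ \ge\
\tfrac12\chi_a^2|v|^2-c'|v|_\omega^2,
$$
for some constants $c,c'$. So $\lambda\omega+\sqrt{-1}\,\partial\bar\partial\sum_a\psi_a$ is
a K\"ahler form for $\lambda$ large.
\end{proof}

\subsection{Formality of currents}

\subsubsection{}
For $X$ in $\KOrb$, let $\Forms(X)$ be the Fr\'echet space of real smooth forms, with the
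anticommuting differentials $d$ and $d^c=\sqrt{-1}(\bar\partial-\partial)$. Its topological
dual $\Cur(X)$ is the space of \emph{currents}. We denote the transpose of an operator by the
same letter as the operator, and take $d$ as the differential of $\Cur(X)$. Morphisms of
$\KOrb$ act on currents by direct image, commuting with $d$ and $d^c$.

The product of $S\in\Cur(X)$ and $S'\in\Cur(Y)$ is the unique current $S\times S'$ on
$X\times Y$ such that
$$
\langle S\times S',\,\mathrm{pr}_X^*\omega\wedge\mathrm{pr}_Y^*\omega'\rangle
=\langle S,\omega\rangle\,\langle S',\omega'\rangle .
$$
Its existence, and the density of the span of these product forms, are classical on balls
(\cite{dR}), and pass to orbifolds by partitions of unity and averaging over the local
groups. Evaluating on product forms, we see that $\Cur$ is a symmetric monoidal functor and
that both $d$ and $d^c$ satisfy the Leibniz rule.

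\subsubsection{}
Fix a K\"ahler metric on $X$. We use the Hodge theorem for compact $V$-manifolds (\cite{Ba},
see also \cite{BBFMT}, \S\S4--5): the harmonic forms have finite dimension and, if $h$ is the
orthogonal projection onto them, there is a continuous operator $G$ on $\Forms(X)$ with
$1-h=\Delta G=G\Delta$ and $Gh=hG=0$. The K\"ahler identities are local, so they hold on $X$.
They give
$$
\Delta=dd^*+d^*d=d^cd^{c*}+d^{c*}d^c,\qquad d^cd^*+d^*d^c=0 .
$$
In particular $d$ and $d^c$ commute with $\Delta$, hence with $h$ and $G$, and they vanish on
harmonic forms. With $s=d^*G$ and $s^c=d^{c*}G$ we get
\begin{equation}\label{hodge}
\begin{gathered}
1-h=ds+sd=d^cs^c+s^cd^c,\qquad d^cs+sd^c=0,\\
dh=hd=d^ch=hd^c=0 .
\end{gathered}
\end{equation}
These relations are unchanged by transposition, so they hold on currents too. They show in
particular that $H\Cur(X)$ is the dual of the finite dimensional space $H\Forms(X)$.

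\begin{proposition}\label{currents}
The symmetric monoidal functor $\Cur:\KOrb\to\Chains{\RR}$ is formal.
\end{proposition}

\begin{proof}
By the Leibniz rule, $Z=\ker d^c$ is a symmetric monoidal subfunctor of $\Cur$. By
\eqref{hodge}, $Z(X)$ contains the image of $h$ and is stable under $s$, so $h$ is a homotopy
inverse of the inclusion $Z(X)\subset\Cur(X)$. The map
$$
\pi:Z(X)\lra H\Cur(X),\qquad\pi(S)=[hS],
$$
kills boundaries and takes each cycle to its class. Hence it is also a weak equivalence of
complexes.

It remains to see that $\pi$ is natural and monoidal. Every $S\in Z(X)$ can be written as
$S=U+d^cV$ with $dU=d^cU=0$, for instance with $U=hS$ and $V=s^cS$. For any such expression
we have $\pi(S)=[hU]=[U]$, and this description does not involve the metric. Direct images
preserve such expressions, and so do products, because
$$
S\times S'=U\times U'+d^c\bigl(V\times S'+(-1)^{\deg S}\,U\times V'\bigr).
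$$
Finally, the unit is a cycle, so $\pi$ preserves it.
\end{proof}

\subsection{Formality of real chains}

\subsubsection{}
Call a simplex $\sigma:\Delta^p\to|X|$ \emph{smooth} if, near each point of $\Delta^p$, it
lifts to a smooth map into a chart. The smooth simplices span a symmetric monoidal
subfunctor $C^\infty_*$ of $C_*$.

For $\omega\in\Forms(X)$, the local lifts define a form $\sigma^*\omega$ on $\Delta^p$.
Indeed, let $a,b$ be two lifts on the same open set, which we may suppose to take values in
the same chart $[B/\Gamma]$. The finitely many closed sets $\{a=gb\}$, $g\in\Gamma$, cover
this open set, so the union of their interiors is dense in it. There
$a^*\omega=b^*\omega$, because $\omega$ is invariant, and by continuity the equality holds
everywhere. By Stokes' theorem, $\omega\mapsto\int_{\Delta^p}\sigma^*\omega$ defines a
natural chain map $\int:C^\infty_*(X;\RR)\to\Cur(X)$.

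\begin{theorem}\label{real}
The symmetric monoidal functor $C_*(-;\RR):\KOrb\to\Chains{\RR}$ is formal.
\end{theorem}

\begin{proof}
By prop.~\ref{currents}, it suffices to see that the arrows
$$
C_*(-;\RR)\lla C^\infty_*(-;\RR)\overset{\int}{\lra}\Cur
$$
are weak equivalences of symmetric monoidal functors. The shuffles triangulate
$\Delta^p\times\Delta^q$, and their signs are the orientations, so $\int$ is monoidal by
Fubini's theorem.

That both arrows are isomorphisms in homology is the dual of de Rham's theorem for
$V$-manifolds (\cite{Sa}), for which the usual proof (\cite{Wa}, ch.~5) applies. Namely,
singular cochains, smooth singular cochains and forms are complexes of presheaves on $|X|$.
On each $B/\Gamma$ their cohomology is $\RR$, since the radial contraction of $B$ is smooth
and equivariant. The associated sheaves are thus fine resolutions of $\RR$, and restriction
and integration are maps of resolutions. Passing from cochains to sections of the associated
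sheaves does not change the cohomology, by barycentric subdivision, which preserves smooth
simplices.
\end{proof}

\section{A square-zero extension gives descent}

In this section $\mk\subset\mK$ is any extension of fields of characteristic zero, and
tensor products are taken over $\mk$.

\subsection{A criterion for formality}

\begin{theorem}\label{criterion}
Let $P$ be a dg structure over $\mk$. Suppose that there is a morphism
$f:P\to HP\otimes\mK$ such that $f(z)=[z]\otimes1$ for every cycle $z$. Then there are weak
equivalences of dg structures over $\mk$
$$
P\overset{\alpha}{\lla}T\overset{\beta}{\lra}HP .
$$
\end{theorem}

\begin{proof}
Extend $f$ by $\mK$-linearity to a morphism $P\otimes\mK\to HP\otimes\mK$, and choose a
decomposition $\mK=\mk\oplus W$ of $\mk$-vector spaces. Let $A$ be the commutative
$\mk$-algebra $\mk\oplus W$ in which $W\cdot W=0$, and let $E=P\otimes A$. The elements of $E$
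are the pairs $e=(x,y)$ with $x\in P$ and $y\in P\otimes W$, and
$$
(x,y)(x',y')=(xx',\,xy'+yx'),
$$
where the products on the right are those of $P\otimes\mK$. For $n\in\mathbb Z$ define
$$
\varphi_n:E\lra HP\otimes\mK,\qquad
\varphi_n(x,y)=(i-n)f(x)+f(y)\quad\text{for }(x,y)\in E_i .
$$
This map vanishes on boundaries, since $f$ does, and it commutes with the linear operations.
Let $T^n$ be the subcomplex of $E$ given by
$$
T^n_i=
\begin{cases}
\{e\in E_i\ ;\ \varphi_n(e)=0\}, & i>n,\\
\{e\in E_n\ ;\ \varphi_n(e)=0,\ de=0\}, & i=n,\\
0, & i<n.
\end{cases}
$$

\emph{Products.} For $e=(x,y)\in E_i$ and $e'=(x',y')\in E_j$ we have
\begin{align*}
\varphi_{n+m}(ee')&=(i+j-n-m)f(x)f(x')+f(x)f(y')+f(y)f(x')\\
&=\varphi_n(e)\,f(x')+f(x)\,\varphi_m(e').
\end{align*}
Moreover, if $i\ge n$ and $j\ge m$, then $i+j=n+m$ only when $i=n$ and $j=m$, and a product
of cycles is a cycle. Hence $T^nT^m\subset T^{n+m}$. The unit $(1,0)$, if there is one, lies
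in $T^0$. Therefore
$$
T=\bigoplus_{n\in\mathbb Z}T^nu^n\ \subset\ E\otimes\mk[u,u^{-1}],\qquad\deg u=0,
$$
is a dg structure. For $(x,y)\in T^n_i$ put
$$
\alpha\bigl((x,y)u^n\bigr)=x,\qquad
\beta\bigl((x,y)u^n\bigr)=
\begin{cases}[x],&i=n,\\ 0,&i>n.\end{cases}
$$
Both are chain maps which preserve the linear operations and the unit. Clearly $\alpha$
preserves products, and so does $\beta$, by the remark on degrees just made.

\emph{Homology.} By the hypothesis on $f$, the map induced by $\varphi_n$ on $H_iE$ is
\begin{equation}\label{diagonal}
H_iP\oplus(H_iP\otimes W)\lra H_iP\oplus(H_iP\otimes W),\qquad
(\xi,\eta)\mapsto((i-n)\xi,\eta).
\end{equation}
It is bijective for $i\ne n$, since $\mk$ has characteristic zero. For $i=n$ its kernel is
$H_nP$.

Let $i\ge n$. The cycles of $T^n_i$ are the cycles of $E_i$ killed by $\varphi_n$. The
boundaries of $T^n_i$ are all the boundaries of $E_i$. Indeed, given $e\in E_{i+1}$, the
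bijectivity of \eqref{diagonal} in degree $i+1$ provides a cycle $z\in E_{i+1}$ with
$\varphi_n(z)=\varphi_n(e)$; then $e-z\in T^n_{i+1}$ and $d(e-z)=de$. Thus $H_iT^n$ is the
kernel of \eqref{diagonal}.

So the homology of $T^n$ is concentrated in degree $n$, where $[(x,y)]\mapsto[x]$ identifies
it with $H_nP$. This is the map induced by both $\alpha$ and $\beta$, which are therefore
weak equivalences.
\end{proof}

\subsection{The descent theorem}
For operads and modular operads with homology of finite type, the following statement is
contained in \cite{GNPR}, th.~6.2.1 and 8.8.3. Here there is no finiteness condition and no
restriction on the components of low arity.

\begin{theorem}\label{descent}
A dg structure $P$ over $\mk$ is formal if, and only if, $P\otimes\mK$ is formal over $\mK$.
\end{theorem}

\begin{proof}
Extension of scalars is exact, so it preserves formality. Conversely, let
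$$
P\otimes\mK=D_0,\ D_1,\ \dots,\ D_r=HP\otimes\mK
$$
be dg structures, each joined to the next by a weak equivalence, and regard them over $\mk$.
Let $g_j:HP\otimes\mK\to HD_j$ be the resulting isomorphisms. For each $j$ there are a weak
equivalence $p_j:Q_j\to P$ and a morphism $f_j:Q_j\to D_j$ such that
$$
[f_j(z)]=g_j([p_j(z)]\otimes1)\qquad\text{for every cycle }z .
$$
For $j=0$ take $Q_0=P$. To go from $j$ to $j+1$, compose $f_j$ with the given arrow if it
points to $D_{j+1}$, and apply lemma~\ref{fibre} if it points to $D_j$.

Now identify $HQ_r$ with $HP$ by means of $p_r$. The morphism
$g_r^{-1}f_r:Q_r\to HP\otimes\mK$ satisfies the hypothesis of th.~\ref{criterion}. Hence
$Q_r$ is formal, and so is $P$.
\end{proof}

\section{Formality over $\QQ$}

\subsection{Operads of K\"ahler orbifolds}
Theorems \ref{real} and \ref{descent}, the latter applied to the functor $C_*(-;\QQ)$ and to
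the extension $\QQ\subset\RR$, give at once

\begin{theorem}\label{rational}
The symmetric monoidal functor $C_*(-;\QQ):\KOrb\to\Chains{\QQ}$ is formal.
\end{theorem}

In view of \S\ref{transfer} and lemma~\ref{kahler}, we deduce

\begin{corollary}\label{operads}
Let $X$ be an operad, a cyclic operad or a modular operad of compact K\"ahler manifolds, or
of smooth projective Deligne--Mumford stacks over $\mathbb C$. Then $C_*(X;\QQ)$ is formal as
an operad, a cyclic operad or a modular operad, respectively.
\end{corollary}

\begin{remark}
The weak equivalences can be written out, with a single use of lemma~\ref{fibre}. Let $P(X)$
be the complex of pairs
$$
(c,\gamma)\in C^\infty_*(X;\QQ)\times\bigl(\Cur(X)\otimes_\QQ\QQ[t,dt]\bigr),\qquad
\gamma(0)=\textstyle\int_c,\quad d^c\gamma(1)=0 .
$$
Then $(c,\gamma)\mapsto c$ is a weak equivalence $P\to C_*(-;\QQ)$, and
$f(c,\gamma)=\pi(\gamma(1))$ satisfies the hypothesis of th.~\ref{criterion}. We obtain
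natural monoidal weak equivalences
$$
C_*(X;\QQ)\lla T(X)\lra H_*(X;\QQ),
$$
which depend only on the choice of a complement of $\QQ$ in $\RR$.
\end{remark}

\subsection{The moduli spaces of stable curves}
The stacks $\Mbar_{g,l}$ are smooth and projective (\cite{Kn}), and the gluing morphisms
make them a modular operad (\cite{GeK}). So cor.~\ref{operads} applies to $\Mbar$, and to its
cyclic operad of genus zero $\Mbar_0$.

\begin{corollary}
The modular operad $C_*(\Mbar;\QQ)$ and the cyclic operad $C_*(\Mbar_0;\QQ)$ are formal.
\end{corollary}

A strongly homotopy algebra over a dg modular operad $P$ is defined in \cite{GNPR}, \S8.9,
by a morphism from $P$ to an endomorphism modular operad in the category obtained by
inverting the weak equivalences. In that category $C_*(\Mbar;\QQ)$ and $H_*(\Mbar;\QQ)$ are
now isomorphic, whence

\begin{corollary}
The modular operads $C_*(\Mbar;\QQ)$ and $H_*(\Mbar;\QQ)$ have the same strongly homotopy
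algebras. In particular, any algebra over the second is a strongly homotopy algebra over the
first.
\end{corollary}

\end{document}
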